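\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\GL}{GL}

\title[Large Dehn functions from $2\times 2$ matrices]{Large Dehn functions in products of free groups from $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subdirect products of free groups, Dehn functions}
\subjclass[2020]{20F65 (20F05, 20F69)}

\begin{document}

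\begin{abstract}
We give a short proof of a theorem of Llosa Isenrich and Tessera: for each $r\geq 3$, a direct product of $r$ free groups of rank two has a finitely presented subgroup whose Dehn function grows at least like $n^r$. The lower bound is read off from one coefficient of a $2\times 2$ matrix of power series, using that a non-zero polynomial of degree less than $r$ cannot have $r$ roots. Finite presentability is deduced directly from classical results.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a direct product of free groups can be far more complicated than the product itself. The groups of Stallings and Bieri, which separate the higher finiteness properties from one another, arise in this way \cite{Sta,Bie}. Bridson, Howie, Miller and Short determined which subgroups are finitely presented, and found examples of a new kind, governed by nilpotent quotients of the factors \cite{BHMS}.

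The Dehn function $\delta_G$ gives a measure of this complexity. It is at most quadratic for a product of free groups, and also for the finitely presented Stallings--Bieri groups \cite{DERY,CF}. Dison exhibited a subgroup of a product of three free groups for which it is at least cubic \cite{Dis09}, and raised the following question.

\begin{question}[\cite{Dis08}]
Does a single polynomial bound the Dehn functions of all finitely presented subgroups of direct products of finitely many free groups?
\end{question}

Llosa Isenrich and Tessera showed that none does. This note gives a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{LT}}]\label{thm:main}
Let $r\geq 3$. The direct product of $r$ copies of the free group $F_2$ contains a finitely presented subgroup $G_r$ such that $\delta_{G_r}(n)\succcurlyeq n^r$.
\end{theorem}

The coordinate projections show that each $G_r$ is residually free, so the next statement follows.

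\begin{corollary}[{\cite[Corollary 1.2]{LT}}]
No polynomial $p$ satisfies $\delta_G\preccurlyeq p$ for all finitely presented residually free groups $G$.
\end{corollary}

The only earlier proof that we know is the one in \cite{LT}. It has four ingredients:
\begin{enumerate}
\item an auxiliary subgroup of a product of $r+1$ free groups, and the determination in \cite[Section 4]{BHMS} of its intersections with the factors;
\item an inequality relating word length in a fibre product to areas in the three groups that define it;
\item the area of iterated commutators in free nilpotent groups \cite{BMS,Ger};
\item the virtual surjection to pairs (VSP) criterion for finite presentability \cite[Theorem A]{BHMS}, which rests on the asymmetric 1--2--3 Theorem.
\end{enumerate}

We treat the same groups $G_r$ and use none of these results. Items (1)--(3) are replaced by the following argument, given in full in Section \ref{sec:proof}. To each word in the generators of $G_r$ we attach a $2\times2$ matrix of power series in two variables. The $r$ factors correspond to $r$ lines through the origin of the plane. The matrix of a null-homotopic word agrees with the identity below degree $r$ on each of these lines, and hence on the whole plane. Its terms of degree $r$ are therefore additive and invariant under conjugation, so they bound the area from below. For an iterated commutator of $n$-th powers, one of their coefficients is $n^r$. Item (4) is replaced by a short direct argument in Section \ref{sec:fp}. A reader who is content to quote the VSP criterion, as is done in \cite{LT}, can skip that argument.

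Several of the ideas have earlier sources. Our test words are an explicit choice of the commutators in the proof of \cite[Lemma 4.3]{LT}. Counting the roots of polynomial coefficients in a power series expansion is the device behind item (1), where \cite{BHMS} applies it to the Magnus embedding. Bounding area by an additive, conjugation invariant function of relations is the central extension method \cite{BMS,Ger}. Our contribution is to write down such a function for $G_r$ itself, so that no estimate has to be transferred from another group.

The exponent in Theorem \ref{thm:main} is not always the largest possible. Ascari, Bertolotti, Italiano, Llosa Isenrich and Migliorini proved that the example of \cite{Dis09} has quartic Dehn function \cite{ABILM2}, and that $n^9$ is an upper bound for every finitely presented subgroup of a product of three free groups \cite{ABILM1}. Our argument gives no upper bounds, and so does not answer the following question.

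\begin{question}
What is the precise Dehn function of $G_r$ for general $r$?
\end{question}

\section{Background}

Let $\langle X\mid T\rangle$ be a finite presentation of a group $G$. A word $w\in\Free(X)$ is \emph{null-homotopic} if its image in $G$ is trivial. In that case $\Area(w)$ is the least number of conjugates of elements of $T^{\pm1}$ with product $w$. The \emph{Dehn function} $\delta_G(n)$ is the largest area of a null-homotopic word of length at most $n$. The notation $f\preccurlyeq g$ means that $f(n)\leq Cg(Cn)+Cn+C$ for some $C\geq1$ and all $n$. Up to the resulting equivalence relation, $\delta_G$ does not depend on the presentation. A finitely presented group has a finite presentation on each of its finite generating sets.

We put $[x,y]=xyx^{-1}y^{-1}$ and nest commutators to the right, so that
\[
[x_1,\dots,x_k]=[x_1,[x_2,\dots,x_k]].
\]
The lower central series is given by $\gamma_1(G)=G$ and $\gamma_{k+1}(G)=[G,\gamma_k(G)]$. If $X$ generates $G$, then $\gamma_k(G)$ is the normal closure of the commutators $[x_1,\dots,x_k]$ with entries in $X$.

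We shall use three classical facts, for which see \cite[Chapter 5 and Section 15.3]{Rob}. They are needed only for finite presentability.
\begin{itemize}
\item[(N1)] Subgroups of finitely generated nilpotent groups are finitely presented. In particular, if $H$ is finitely generated and $H/N$ is nilpotent, then $N$ is the normal closure in $H$ of a finite set.
\item[(N2)] If $x,y$ generate a nilpotent group and $m\neq0$, then $x^m,y^m$ generate a subgroup of finite index.
\item[(N3)] (P.~Hall \cite{Hal}) If a finitely generated group has an abelian normal subgroup with nilpotent quotient, then each of its normal subgroups is the normal closure of a finite set.
\end{itemize}

From now on we fix $r\geq3$ and write $F=\Free(a,b)$ and $R=\gamma_r(F)$. We denote by $p_i\colon F^r\to F$ the $i$-th projection, and by $R_i$ the copy of $R$ in the $i$-th factor. The indices $i,j$ range over $\{1,\dots,r\}$.

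\section{Finite presentability from Hall's theorem}\label{sec:fp}

In this section we prove the special case of the VSP criterion that we need.

\begin{proposition}\label{prop:fp}
Let $G\leq F^r$ contain $R_1,\dots,R_r$ and the diagonal copy of $F$, and let $K_j=G\cap\ker p_j$. If $p_i(K_j)$ has finite index in $F$ whenever $i\neq j$, then $G$ is finitely presented.
\end{proposition}

The first step below is the argument of \cite[Proposition 3.2]{BHMS}. The second builds a finitely presented cover of $G$, as in the proofs of the 1--2--3 Theorem \cite{BBMS,BHMS}. In the third, (N3) takes the place of the identities among relations and of the induction on $r$ used in \cite{BHMS}.

\begin{proof}
\emph{Step 1: $K_j$ is finitely generated.} The quotient $K_j/\prod_{i\neq j}R_i$ embeds in $(F/R)^r$, so it is finitely generated by (N1). Let $S_j\subset K_j$ be a finite set whose image generates it. For $i\neq j$ the group $p_i(K_j)$ is finitely generated and $p_i(K_j)/R$ is nilpotent. By (N1) we may enlarge the finite set $S_j$ so that, for all $i\neq j$, the set $p_i(S_j)$ generates $p_i(K_j)$ and the set $p_i(S_j\cap R_i)$ normally generates $R$ in $p_i(K_j)$. The action of $g$ on $R_i$ by conjugation depends only on $p_i(g)$. Hence $\langle S_j\rangle$ contains every $R_i$ with $i\neq j$, and so $\langle S_j\rangle=K_j$.

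\smallskip
\emph{Step 2: a finitely presented cover.} Let $D=\{(a,\dots,a),(b,\dots,b)\}$. Then $G=K_j\rtimes\langle D\rangle$ for every $j$. By (N1), and since $p_j(G)=F$, each $R_j$ is the normal closure in $G$ of a finite set $Y_j$. Let $X$ be the union of $D$ and all the sets $S_j$ and $Y_j$. Choose finitely many relations on $X$, valid in $G$, which express the following:
\begin{itemize}
\item[(a)] for each $j$, every $x\in X$ equals a word in $S_j\cup D$, and $dsd^{-1}$ equals a word in $S_j$ for all $d\in D^{\pm1}$ and $s\in S_j$;
\item[(b)] for each $j$, the elements of $Y_j$ commute with those of $S_j$;
\item[(c)] every commutator $[x_1,\dots,x_r]$ with entries in $X$ equals a product of conjugates of elements of $\bigcup_jY_j^{\pm1}$.
\end{itemize}
Here (c) is possible because $\gamma_r(G)\leq R_1\times\dots\times R_r$. Let $\Gamma$ be the group with generators $X$ and these relations, and let $Z$ be the kernel of the natural surjection $\pi\colon\Gamma\to G$.

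\smallskip
\emph{Step 3: $Z$ is the normal closure of a finite set.} Let $L_j\leq\Gamma$ be the subgroup generated by $S_j$, and let $N_j$ be the normal closure of $Y_j$ in $\Gamma$, so that $\pi(N_j)=R_j$. By (a), $L_j$ is normal and $\Gamma=L_j\langle D\rangle$. The map $p_j\pi$ kills $L_j$ and sends $D$ to a basis of $F$, so $L_j=\ker(p_j\pi)$. In particular $L_j$ contains $Z$ and every $N_i$ with $i\neq j$. The centraliser of $L_j$ is normal and contains $Y_j$ by (b), so it contains $N_j$. Thus $N_j$ commutes with $Z$ and with every $N_i$, $i\neq j$.

It follows that $\pi\colon N_j\to R_j$ has central kernel. As $R_j$ is free, this extension splits as a direct product, and so $\pi$ is injective on $[N_j,N_j]$. Put $N=N_1\cdots N_r$. Then $[N,N]=\prod_j[N_j,N_j]$, and $\pi$ embeds the terms of this product in different factors of $F^r$. Therefore
\begin{equation}\label{eq:meet}
Z\cap[N,N]=1.
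\end{equation}
By (c), $\Gamma/N$ is nilpotent, so (N3) applies to $\Gamma/[N,N]$. Hence there is a finite subset of $Z$ whose normal closure has the same image in $\Gamma/[N,N]$ as $Z$. By \eqref{eq:meet} this normal closure equals $Z$. Thus $G\cong\Gamma/Z$ is finitely presented.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $1\leq j\leq r$ consider the elements
\[
\alpha_j=(a^{1-j},a^{2-j},\dots,a^{r-j}),\qquad \beta_j=(b^{1-j},b^{2-j},\dots,b^{r-j})
\]
of $F^r$. Both have trivial $j$-th coordinate. Define
\[
G_r=\langle \alpha_1,\dots,\alpha_r,\ \beta_1,\dots,\beta_r,\ R_1,\dots,R_r\rangle\leq F^r.
\]
We prove Theorem \ref{thm:main} in the following explicit form.

\begin{theorem}\label{thm:explicit}
The group $G_r$ is finitely presented, and $\delta_{G_r}(n)\succcurlyeq n^r$.
\end{theorem}

\begin{proof}
The elements $\alpha_1\alpha_2^{-1}$ and $\beta_1\beta_2^{-1}$ generate the diagonal. For $i\neq j$ the group $p_i(G_r\cap\ker p_j)$ contains $a^{i-j}$, $b^{i-j}$ and $R$, so it has finite index in $F$ by (N2). By Proposition \ref{prop:fp}, $G_r$ is finitely presented. We may therefore fix a finite presentation $\langle X\mid T\rangle$ in which $X$ consists of the $\alpha_j$, the $\beta_j$ and a finite subset $Y$ of $R_1\cup\dots\cup R_r$.

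Let $\mm$ be the ideal $(u,v)$ of the ring $\QQ[[u,v]]$ of power series in two commuting variables. For $f\in\mm$ put
\[
A(f)=\begin{pmatrix}e^f&0\\0&1\end{pmatrix},\qquad
B(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix}.
\]
These matrices are congruent to $I$ modulo $\mm$. For $f,g\in\mm$ and $n\in\ZZ$ they satisfy
\begin{equation}\label{eq:rules}
A(f)^n=A(nf),\qquad B(f)^n=B(nf),\qquad [A(f),B(g)]=B\bigl((e^f-1)g\bigr).
\end{equation}
Define a homomorphism $\rho\colon\Free(X)\to\GL_2(\QQ[[u,v]])$ by
\[
\rho(\alpha_j)=A(v-ju),\qquad \rho(\beta_j)=B(v-ju),\qquad \rho(y)=I\quad(y\in Y).
\]

\begin{lemma}\label{lem:vanish}
If $w\in\Free(X)$ is null-homotopic, then $\rho(w)\equiv I \pmod{\mm^r}$.
\end{lemma}

\begin{proof}
Define $\mu\colon F\to\GL_2(\QQ[[u]])$ by $\mu(a)=A(u)$ and $\mu(b)=B(u)$. A matrix congruent to $I$ modulo $u$ and a matrix congruent to $I$ modulo $u^k$ commute modulo $u^{k+1}$. By induction on $k$, the image $\mu(\gamma_k(F))$ is trivial modulo $u^k$. In particular $\mu(R)$ is trivial modulo $u^r$.

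The substitution $v=iu$ turns $v-ju$ into $(i-j)u$. Hence the congruence
\[
\rho(w)\big|_{v=iu}\equiv\mu(p_i(w))\pmod{u^r}
\]
holds when $w$ is a letter of $X$, and therefore for every word $w$. If $w$ is null-homotopic, its right-hand side is $I$ for all $i$.

For such a word, let $f(u,v)$ be the homogeneous part of degree $k<r$ of an entry of $\rho(w)-I$. The congruence gives $f(u,iu)=0$ for $i=1,\dots,r$. The polynomial $f(1,t)$ thus has $r$ roots and degree less than $r$, so $f=0$.
\end{proof}

Let $c(w)\in\QQ$ be the coefficient of $v^r$ in the upper right entry of $\rho(w)$. Suppose that $w,w'$ are null-homotopic and that $g$ is any word. By the lemma, and because $\rho(g)\equiv I\pmod{\mm}$, we have modulo $\mm^{r+1}$
\[
\rho(ww')-I\equiv(\rho(w)-I)+(\rho(w')-I),\qquad \rho(gwg^{-1})\equiv\rho(w).
\]
Thus $c(ww')=c(w)+c(w')$ and $c(gwg^{-1})=c(w)$. If $C$ is the maximum of $|c|$ on the finite set $T^{\pm1}$, it follows that
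\begin{equation}\label{eq:area}
|c(w)|\leq C\Area(w)\qquad\text{for every null-homotopic word } w.
\end{equation}

Now consider the word
\[
w_n=[\alpha_1^n,\alpha_2^n,\dots,\alpha_{r-1}^n,\beta_r^n],
\]
which has length at most $2^{r+1}n$. It is null-homotopic, because each projection $p_i$ kills the $i$-th entry of the commutator. By \eqref{eq:rules},
\[
\rho(w_n)\big|_{u=0}=[A(nv),\dots,A(nv),B(nv)]=B\bigl((e^{nv}-1)^{r-1}\,nv\bigr).
\]
Hence $c(w_n)=n^r$, and \eqref{eq:area} gives $n^r\leq C\,\delta_{G_r}(2^{r+1}n)$.
\end{proof}

\begin{remark}
The group $G_r$ is the one called $G_{2,r+1}$ in \cite{LT}. The latter is generated by $(a,\dots,a)$ and $(a^2,\dots,a^{r+1})$, by the two corresponding tuples in $b$, and by a finite normal generating set of $R$ in each factor. As it contains the diagonal, it contains every $R_i$. The two tuples in $a$ generate the group of all $(a^{k+li})_{i=1}^r$ with $k,l\in\ZZ$, and so do the $\alpha_j$. The same holds for $b$ and the $\beta_j$. Thus Theorem \ref{thm:explicit} also recovers the explicit statement \cite[Theorem 4.2]{LT}.
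\end{remark}

\begin{thebibliography}{99}

\bibitem{ABILM1}
D.~Ascari, F.~Bertolotti, G.~Italiano, C.~Llosa Isenrich and M.~Migliorini, \emph{Dehn functions of subgroups of products of free groups. Part I: Uniform upper bounds}, arXiv:2406.19860.

\bibitem{ABILM2}
D.~Ascari, F.~Bertolotti, G.~Italiano, C.~Llosa Isenrich and M.~Migliorini, \emph{Dehn functions of subgroups of products of free groups. Part II: Precise computations}, arXiv:2502.03180.

\bibitem{BBMS}
G.~Baumslag, M.R.~Bridson, C.F.~Miller III and H.~Short, \emph{Fibre products, non-positive curvature, and decision problems}, Comment. Math. Helv. \textbf{75} (2000), 457--477.

\bibitem{BMS}
G.~Baumslag, C.F.~Miller III and H.~Short, \emph{Isoperimetric inequalities and the homology of groups}, Invent. Math. \textbf{113} (1993), 531--560.

\bibitem{Bie}
R.~Bieri, \emph{Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, London, 1976.

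\bibitem{BHMS}
M.R.~Bridson, J.~Howie, C.F.~Miller III and H.~Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. \textbf{135} (2013), 891--933.

\bibitem{CF}
W.~Carter and M.~Forester, \emph{The Dehn functions of Stallings--Bieri groups}, Math. Ann. \textbf{368} (2017), 671--683.

\bibitem{Dis08}
W.~Dison, \emph{Isoperimetric functions for subdirect products and Bestvina--Brady groups}, Ph.D. thesis, Imperial College London, 2008, arXiv:0810.4060.

\bibitem{Dis09}
W.~Dison, \emph{A subgroup of a direct product of free groups whose Dehn function has a cubic lower bound}, J. Group Theory \textbf{12} (2009), 783--793.

\bibitem{DERY}
W.~Dison, M.~Elder, T.R.~Riley and R.~Young, \emph{The Dehn function of Stallings' group}, Geom. Funct. Anal. \textbf{19} (2009), 406--422.

\bibitem{Ger}
S.M.~Gersten, \emph{Isoperimetric and isodiametric functions of finite presentations}, in: Geometric group theory, Vol.~1, Cambridge Univ. Press, 1993, 79--96.

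\bibitem{Hal}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{LT}
C.~Llosa Isenrich and R.~Tessera, \emph{Residually free groups do not admit a uniform polynomial isoperimetric function}, Proc. Amer. Math. Soc. \textbf{148} (2020), arXiv:1810.00903.

\bibitem{Rob}
D.J.S.~Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem{Sta}
J.R.~Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. \textbf{85} (1963), 541--543.

\end{thebibliography}

\end{document}
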